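# The net reproductive rate dichotomy for age-structured populations on several patches in an arbitrary environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the density-dependent age-structured model on several patches of Kozlov, Radosavljevic, Tkachev and Wennergren. Their main theorem says that the net reproductive rate separates extinction from permanency when the environment is constant and all patches are accessible. We remove both assumptions. For arbitrary bounded time-dependent rates, the population dies out in the mean if and only if the upper net reproductive rate is at most one. It is permanent if and only if the lower rate exceeds one. In every environment, solutions with comparable initial data merge in the mean. For logistic mortality the optimal rate of merging is $e^{-\Theta(\log^*T)}$, where $\log^*$ is the iterated logarithm. Examples show that the mean cannot be replaced by a pointwise limit. Under uniform accessibility we obtain pointwise merging and determine the size of every solution up to a constant factor.

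## 1. Introduction

The fate of a population in a fragmented habitat depends on its age structure, on dispersal and competition, and on how the habitat changes in time. In a constant habitat the outcome is usually decided by one number, the net reproductive rate. Real habitats change irregularly, migration routes open and close, and broods born in different years may never mix.

Kozlov, Radosavljevic, Tkachev and Wennergren [1] studied a model on $N$ patches with competition inside each age class. Their accessibility condition (H6) requires that each patch can be reached from all others within the fertile period. In a constant environment they proved a dichotomy for the spectral radius $\sigma$ of the net reproductive operator. If $\sigma\le1$, the population dies out. If $\sigma>1$, it converges to a unique positive equilibrium. They also state a periodic analogue. For a general environment they obtain sufficient conditions by enclosing it between two periodic ones.

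Reproduction numbers for time-dependent linear models were developed by Thieme [2] and Inaba [3], and for almost periodic ones by Huo and Yuan [4]. Threshold results for nonautonomous parabolic equations are given in [5, 6]. They rest on a principal Floquet bundle, and hence on strong positivity. Positivity assumptions also underlie weak ergodicity of linear age-structured models [7], persistence in random environments [8], and the extinction criterion for multitype branching processes in [9]. This leaves two questions.

- Is there an exact threshold theorem, including the critical case, with no recurrence in time and no accessibility?
- Does the population forget its initial state in that generality, and how fast?

We answer both. To our knowledge the answers are new even for one patch.

Let $n_k(a,t)$ be the density of individuals of age $a\in[0,A]$ on patch $k$, and write $\partial=\partial_t+\partial_a$. The model, started at a time $s\ge0$, is

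$$\partial n=-M(n,a,t)\,n+D(a,t)\,n,\tag{1.1}$$

$$n(0,t)=\int_0^A m(a,t)\,n(a,t)\,da\quad(t>s),\qquad n(\cdot,s)=f.\tag{1.2}$$

Here $M=\operatorname{diag}M_k(n_k,a,t)$ is the mortality, $m=\operatorname{diag}m_k$ is the fertility and $D$ is the dispersion matrix. The data $f\ge0$ are bounded and Borel. The newborn function is $\rho(t)=n(0,t)$.

The number $A$ may be any bound for the fertile ages. If it also bounds the life span, our estimates control the total population. A variable life span $B(t)$ as in [1] amounts to restricting the solution to $a<B(t)$.

**Outline.** Section 2 states the results. Section 3 contains comparison lemmas, and Section 4 the main estimate. Section 5 treats arbitrary environments, Section 6 constant, periodic and random ones, and Section 7 uniformly accessible patches. Section 8 contains the examples.

**Notation.** Vector inequalities and positive parts $x^+$ are componentwise. We put $\mathbf 1=(1,\dots,1)^t$, $|x|=\sum_k|x_k|$ and $\|w(t)\|=\sup_{a,k}|w_k(a,t)|$. For a set, $|E|$ is its Lebesgue measure. Data are *positive* if $\inf_{a,k}f_k(a)>0$. We write $\log^*T$ for the number of times $\log_2$ must be applied to $T$ to reach a value at most $1$.

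## 2. Main results

### 2.1. The structure conditions

Put $\mu=M(0,\cdot,\cdot)$, $Q=D-\mu$ and $V_k(v,a,t)=M_k(v,a,t)-\mu_k(a,t)$. We always assume the following.

**(S1)** The matrices $m\ge0$, $\mu\ge0$ and $D$ are bounded and Borel, and $D_{kj}\ge0$ for $k\ne j$. There is $a_m\in(0,A)$ with $m=0$ for $a<a_m$.

**(S2)** Each $V_k$ is Borel, continuous in $v\ge0$, and satisfies $V_k\ge\mu_\infty v^\gamma$ for some $\mu_\infty,\gamma>0$. The function $\omega(v)=\sup_{k,a,t}V_k(v,a,t)$ is finite and tends to $0$ as $v\to0$. For $0<\delta\le R$,

$$\kappa_R(\delta):=\inf\{V_k(v,a,t)-V_k(u,a,t):\ 0\le u\le v-\delta,\ v\le R,\ \text{all }k,a,t\}>0 .$$

Condition (S2) is a time-uniform version of the strict monotonicity assumed in [1, §4.1]. In a constant or periodic environment it follows from the assumptions of [1] by compactness. For the logistic law $M_k=\mu_k(1+v/L_k)$, with $\mu_k/L_k$ between two positive constants, it holds with $\kappa_R(\delta)\ge c\delta$. No accessibility is assumed.

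### 2.2. The net reproductive rate dichotomy

Let $Y(a,y)$ solve $\frac{d}{da}Y=Q(a,y+a)Y$, $Y(0,y)=I$. The *net reproductive operator* is

$$(\mathscr Rx)(t)=\int_{a_m}^A m(a,t)\,Y(a,t-a)\,x(t-a)\,da,\qquad t\ge A .$$

Let $\mathcal P$ be the set of Borel functions $x:[0,\infty)\to\mathbb R^N$ whose components lie between two positive constants. The *upper* and *lower net reproductive rates* are the Collatz–Wielandt numbers

$$\sigma^+=\inf\{\lambda:\ \mathscr Rx\le\lambda x\text{ for large }t,\text{ for some }x\in\mathcal P\},$$

$$\sigma^-=\sup\{\lambda:\ \mathscr Rx\ge\lambda x\text{ for large }t,\text{ for some }x\in\mathcal P\}.$$

By Lemma 3.3, $\sigma^-\le\sigma^+$, and in a constant or periodic environment $\sigma^+$ is the spectral radius used in [1]. In a constant environment with (H6), the Perron vector shows that $\sigma^-=\sigma^+$.

**Theorem A.** *Assume (S1) and (S2).*

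1. *We have $\sigma^+\le1$ if and only if the population dies out in the mean. This means that for every $R$,*
$$\frac1T\int_s^{s+T}\|n(t)\|\,dt\to0\qquad(T\to\infty),$$
*uniformly over all starting times $s$ and all data with $\|f\|\le R$.*

2. *We have $\sigma^->1$ if and only if some solution is permanent, that is, $\liminf_{t\to\infty}\min_k\rho_k(t)>0$. In that case there are $t_0$ and $\varepsilon_1>0$ such that every solution starting from positive data at a time $s\ge t_0$ satisfies $n\ge\varepsilon_1\mathbf 1$ for large $t$. Any two such solutions satisfy $\|n(t)-\tilde n(t)\|\to0$.*

3. *Let $\lambda,R\ge1$, and let $n,\tilde n$ start at time $s$ from data with $\tilde f\le\lambda f$ and $\|f\|,\|\tilde f\|\le R$. Whatever the values of $\sigma^\pm$,*
$$\frac1T\int_s^{s+T}\|(\tilde n-n)^+(t)\|\,dt\to0\qquad(T\to\infty),\tag{2.1}$$
*uniformly in $s,f,\tilde f$. In particular, any two solutions with positive data merge in the mean.*

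Part 2 follows from the classical comparison method for sublinear systems. The main difficulty lies in part 3 and in the critical case of part 1. Competition acts only where the density is high, and without accessibility a large population may descend from ancestors who always lived at low density.

To handle this, we divide the densities into widely separated bands. Ancestors below a given band contribute very little, and those above it are damped by competition. Ancestors inside it matter only if the band occupies a fixed fraction of age–time. Since the bands are disjoint, they can seldom all do so at once.

### 2.3. The optimal rate

**Theorem B.**

1. *Suppose that for each $R$ there are $c_R,q>0$ with $\kappa_R(\delta)\ge c_R\delta^q$. Then the mean in (2.1) is at most $Ce^{-c\log^*T}$, with $C,c>0$ independent of $s,f,\tilde f$ and $T$.*

2. *There is a one-patch model with $M=1+v$ that satisfies (S1), (S2) and all the conditions (H1)–(H6) of [1], and has the following property. It has two solutions with $f\le\tilde f\le2f$ such that $\tilde\rho-\rho\not\to0$ and, for some $c>0$ and all large $T$,*
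$$\frac1T\int_0^T(\tilde\rho-\rho)\,dt\ge c\,4^{-\log^*T}.$$

So the rate is optimal up to the constant in the exponent, and pointwise global stability is false under the hypotheses of [1] alone. Example 8.3 shows that the mean cannot be removed from Theorem A(1) either.

### 2.4. Constant, periodic and random environments

Let $U(t,s)$ be the evolution operator of the linearized problem, in which $V=0$.

**Corollary C.** *Assume (S1) and (S2).*

1. *In a periodic environment there is a largest periodic solution $\vartheta$, and $\vartheta=0$ if and only if $\sigma^+\le1$. If $n\ge\varepsilon\vartheta$ at some time for some $\varepsilon>0$, then $\|n(t)-\vartheta(t)\|\to0$.*

2. *In a constant environment with continuous $m$, every solution converges uniformly to an equilibrium. It is the largest equilibrium with no births outside $J=\{k:\rho_k\not\equiv0\text{ for }t>s\}$.*

3. *Let the environment be a jointly measurable stationary ergodic process, with nonrandom bounds in (S1) and (S2). Let $\lambda_*=\lim t^{-1}\log\|U(t,0)\|$ be its Lyapunov exponent, and start the solutions at time $0$. If $\lambda_*\le0$, then almost surely $T^{-1}\int_0^T\|n\|\,dt\to0$ for every solution. If $\lambda_*>0$, then almost surely this mean has a positive lower limit for all positive data.*

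Under (H6), the set $J$ is either empty or consists of all patches. Thus parts 1 and 2 contain the main theorem of [1]. Some restriction on the data in part 1 is necessary, even under (H6): Example 8.2 is a counterexample to the periodic convergence theorem as stated in [1, Theorem 6.4].

### 2.5. Uniformly accessible patches

Pointwise statements return under the following condition.

**(S3)** There are an integer $p\ge1$, a constant $c>0$ and nondegenerate intervals $I_1,\dots,I_N\subset[0,pA]$ such that

$$(\mathscr R^px)_k(t)\ge c\int_{I_k}|x(t-a)|\,da\qquad\text{for all }x\ge0,\ t\ge pA,\ 1\le k\le N .$$

In a constant environment, (H6) implies (S3) with $p=1$.

**Theorem D.** *Assume (S1)–(S3), and consider solutions that start at time $0$ and do not vanish in finite time. Any two of them satisfy $\|n(t)-\tilde n(t)\|\to0$.*

*Suppose also that $\omega(v)\le Cv^\gamma$ for $v\le1$, and put $r(t)=\|U(t,0)\mathbf 1\|$. Then each such solution satisfies, for large $t$ and uniformly in $k$ and $a$,*

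$$n_k(a,t)\asymp\left(\int_0^t\Big(\frac{r(\tau)}{r(t)}\Big)^{\gamma}d\tau\right)^{-1/\gamma}.\tag{2.2}$$

*Hence it tends to zero if and only if the integral tends to infinity, and it is permanent if and only if the integral is bounded.*

For example, in the critical constant case $r\asymp1$, so $n\asymp t^{-1/\gamma}$. Formula (2.2) is the counterpart of known bounds for survival probabilities of branching processes [9, 10]. Without (S3) we do not obtain a pointwise criterion for an individual solution when $\sigma^-\le1\le\sigma^+$.

## 3. An auxiliary model

### 3.1. Upper and lower solutions

All functions of $(a,t)$ that we differentiate are Borel, locally bounded and absolutely continuous on each characteristic $t-a=\text{const}$. Relations involving $\partial$ hold almost everywhere on each characteristic. The function $t\mapsto\|w(t)\|$ is Lebesgue measurable by the projection theorem.

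Fix $C_0\ge\max\{N,1/A\}$ with $m_k\le C_0$ and $Q_{kj}\le C_0/N$, and put $C_1=C_0e^{C_0A}$. Call a bounded Borel matrix $G(a,t)$ *admissible* if its off-diagonal entries are nonnegative and all its entries are at most $C_0/N$. We consider the linear problem

$$\partial w=Gw,\qquad w(0,t)=\int_0^Am\,w\,da,\tag{3.1}$$

with evolution operator $U_G$. Thus $U=U_Q$. An *upper* (*lower*) solution of (3.1), or of (1.1)–(1.2), satisfies the equation and the birth law with $\ge$ ($\le$) in place of equality.

**Lemma 3.1.** *Let $\Lambda\ge0$, and let $E\subset[0,A]\times[s,t]$ be Borel. Suppose that a scalar function $z\ge0$ satisfies*

$$\partial z\le(C_0+\Lambda1_E)z,\qquad z(0,\tau)\le C_0\int_0^Az(a,\tau)\,da\quad(s<\tau\le t).$$

*Then, with $C_\Lambda\ge1$ depending only on $\Lambda,C_0,A$,*

$$\|z(t)\|\le C_\Lambda\|z(s)\|\exp\big(C_1(t-s)+C_\Lambda|E|\big).$$

*If $t>s+A$, then $\|z(s)\|$ may be replaced by $\int_0^Az(a,s)\,da$.*

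*Proof.* Let $h(y)\le A$ be the measure of $\{a:(a,y+a)\in E\}$, so that $\int h\,dy=|E|$. Put $z_0(y)=z(0,y)$ for $y>s$ and $z_0(y)=z(s-y,s)$ for $y\le s$. Integration along characteristics gives

$$z(a,y+a)\le e^{C_0A+\Lambda h(y)}z_0(y).$$

Hence, for $\tau>s$,

$$z_0(\tau)\le C_1e^{\Lambda A}\int_0^Az(a,s)\,da+C_1\int_s^\tau e^{\Lambda h(y)}z_0(y)\,dy .$$

Apply Gronwall's inequality and use $e^{\Lambda h}\le1+\Lambda e^{\Lambda A}h$. ∎

The important point is that the coefficient of $t-s$ does not depend on $\Lambda$.

**Lemma 3.2 (Comparison principle).** *Let $u\ge0$ be a lower solution and $v\ge0$ an upper solution of (3.1), or of (1.1)–(1.2). Then*

$$\|(u-v)^+(t)\|\le Ce^{C_1(t-s)}\|(u-v)^+(s)\|.\tag{3.2}$$

*If $t>s+A$, the norm on the right may be replaced by the $L^1$ norm. In particular, $u(s)\le v(s)$ implies $u\le v$.*

*Proof.* Put $w=(u-v)^+$, and take $G=Q$ in the nonlinear case. Almost everywhere on $\{w_k=0\}$ we have $\partial w_k=0\le(Gw)_k$. On $\{w_k>0\}$ we have $(G(u-v))_k\le(Gw)_k$ and $V_k(u_k)u_k\ge V_k(v_k)v_k$. Also $w(0,t)\le\int mw\,da$. So $w$ is a lower solution of (3.1), and Lemma 3.1 applies to $z=|w|$ with $E=\emptyset$. ∎

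### 3.2. Cohorts

Let $\Phi(a;\xi,y)$ solve (1.1) along the characteristic through $(0,y)$, with initial value $\xi\ge0$. The computation in Lemma 3.2 shows that $\Phi$ is unique and nondecreasing in $\xi$. Solutions of (1.1)–(1.2) are built from such cohorts in time steps of length $a_m$, and they are unique by Lemma 3.2. For $t\ge s+A$,

$$\rho(t)=(\mathcal K\rho)(t):=\int_{a_m}^Am(a,t)\,\Phi(a;\rho(t-a),t-a)\,da .$$

If a cohort solves $\phi'=(Q-\operatorname{diag}q_k)\phi$ with $\phi(0)=\xi\ge0$ and $q_-\le q_k\le q_+$, comparison gives

$$e^{-aq_+}Y(a,y)\xi\le\phi(a)\le e^{-aq_-}Y(a,y)\xi .\tag{3.3}$$

Moreover, $Y\ge0$ is bounded and its diagonal is bounded away from zero.

The function $h=\max_k\Phi_k$ satisfies $h'\le C_0h-\mu_\infty h^{1+\gamma}$. It is therefore bounded for $a\ge a_m$ independently of $\xi$, which is the universal majorant of [1]. So there is $R_*$ such that every solution satisfies

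$$\|n(t)\|\le R_*\qquad(t\ge s+3A).\tag{3.4}$$

Together with (3.2), this bounds $\sup_t\|n(t)\|$ in terms of $\|f\|$.

Finally, let $y(t)>0$ be absolutely continuous. Then $yn$ satisfies the birth law, and

$$\partial(yn)_k=(Q\,yn)_k+\big(y'/y-V_k(n_k)\big)\,yn_k .\tag{3.5}$$

Thus $\lambda n$ is an upper solution for $\lambda\ge1$ and a lower solution for $0<\lambda\le1$. Choosing $y'/y=\omega(\|n\|)$ gives

$$U(t,s)f\le n(\cdot,t)\exp\int_s^t\omega(\|n(\tau)\|)\,d\tau .\tag{3.6}$$

### 3.3. The net reproductive rates

**Lemma 3.3.** *We have*

$$\sigma^+=\lim_{j\to\infty}\Big(\limsup_{t\to\infty}\max_k(\mathscr R^j\mathbf 1)_k(t)\Big)^{1/j},\qquad
\sigma^-=\lim_{j\to\infty}\Big(\liminf_{t\to\infty}\min_k(\mathscr R^j\mathbf 1)_k(t)\Big)^{1/j}.$$

*Proof.* If $\mathscr Rx\le\lambda x$ eventually, with $x\in\mathcal P$, then $\mathscr R^j\mathbf 1\le C\lambda^j\mathbf 1$ eventually, with $C$ independent of $j$. Conversely, if $\mathscr R^j\mathbf 1\le\lambda^j\mathbf 1$ eventually, then $x=\sum_{i<j}\lambda^{-i}\mathscr R^i\mathbf 1$ satisfies $\mathscr Rx\le\lambda x$ eventually. Reversing the inequalities gives the second formula. ∎

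The next lemma is a version of the usual relation between reproduction numbers and growth bounds [2, 4].

**Lemma 3.4.** *We have $\sigma^+\le1$ if and only if for each $\eta>0$ there is $C_\eta$ with $\|U(t,s)\|\le C_\eta e^{\eta(t-s)}$ for all $t\ge s\ge0$.*

*Proof.* Let $\sigma^+\le1$. Choose $x\in\mathcal P$ with $\mathscr Rx\le e^{\eta a_m}x$ for $t\ge t_0$. Then $x_\eta=e^{\eta(t-s)}x$ satisfies $\mathscr Rx_\eta\le x_\eta$ for $t\ge t_0$.

Let $\xi$ be the newborn function of $U(\cdot,s)\mathbf 1$. By (3.2), $\xi\le Cx_\eta$ on $[s,s+A+t_0]$, with $C$ independent of $s$. Since $\xi=\mathscr R\xi$ afterwards, this inequality propagates in steps of length $a_m$. The bound follows because $\|U(t,s)\|=\|U(t,s)\mathbf 1\|$.

For the converse put $s_i=A+ia_m$, $i\ge0$. Define $\xi_i=0$ for $t\le s_i$, $\xi_i=\mathbf 1$ on $(s_i,s_{i+1}]$, and $\xi_i=\mathscr R\xi_i$ for $t>s_{i+1}$. Then $\mathscr R\xi_i\le\xi_i$.

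After time $s_{i+1}$, $\xi_i$ is the newborn function of a linear solution with data of norm at most $e^{C_0A}$. Hence $\xi_i\le Ce^{\eta(t-s_i)}\mathbf 1$. The function

$$x=\sum_ie^{-2\eta(t-s_i)}\xi_i$$

is therefore bounded. It is at least $e^{-2\eta a_m}\mathbf 1$ for $t>A$, and it satisfies $\mathscr Rx\le e^{2\eta A}x$. Thus $\sigma^+\le e^{2\eta A}$ for every $\eta>0$. ∎

## 4. The main estimate

Fix an admissible $G$, a number $R\ge1$ and a nondecreasing function $\kappa:(0,1]\to(0,1]$. Call $w$ *damped* if $0\le w\le R\mathbf 1$, if $w(0,t)\le\int mw\,da$, and if

$$\partial w_k\le(Gw)_k-\kappa(\delta)\,w_k\,1_{\{w_k\ge\delta\}}\qquad\text{for all }k\text{ and all }\delta\in(0,1].\tag{4.1}$$

### 4.1. A single band

**Lemma 4.1.** *There are $\beta,C_2>0$, depending only on $N,A,C_0$, with the following property. Let $w$ be damped on $[t-\ell,t]$, let $0<\delta'<\delta\le1$, and write $\kappa=\kappa(\delta)$. Put*

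$$E=\{(a,\tau)\in[0,A]\times[t-\ell,t]:\ \delta'<w_k(a,\tau)<\delta\text{ for some }k\}.$$

*If $|E|\le\beta\ell$ and $\|U_G(t,t-\ell)w(t-\ell)\|\le Re^{\kappa\ell/4}$, then*

$$\|w(t)\|\le C_2\big(Re^{-\kappa\ell/4}+\delta'e^{C_1\ell}\big).$$

*Proof.* Put $s=t-\ell$, $\Lambda=4C_1$, $\beta=C_1/C_\Lambda$ and $\alpha=\kappa/\Lambda\in(0,1)$. Let $z>0$ solve

$$\partial z=(C_0+\Lambda1_E)z,\qquad z(0,\tau)=C_0\int_{a_m}^Az\,da,\qquad z(\cdot,s)=R .$$

By Lemma 3.1, $\|z(t)\|\le C_\Lambda Re^{\Lambda\ell/2}$.

For $\varepsilon>0$, the function $u=U_G(\cdot,s)w(s)+\varepsilon z\mathbf 1$ is a strictly positive upper solution of (3.1). Put $g_k=u_k^{1-\alpha}z^\alpha$. We use $C_0\ge\sum_jG_{kj}$ and the inequality $(1-\alpha)X+\alpha\ge X^{1-\alpha}$, which is an equality in the diagonal term. This gives

$$\frac{\partial g_k}{g_k}\ge\sum_jG_{kj}\Big((1-\alpha)\frac{u_j}{u_k}+\alpha\Big)+\kappa1_E\ge\frac{(Gg)_k}{g_k}+\kappa1_E .$$

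Hölder's inequality gives $g(0,\tau)\ge\int mg\,da$, and clearly $g(s)\ge w(s)$. Hence $y=e^{-\kappa(\tau-s)}g$ satisfies

$$\partial y\ge Gy-\kappa(1-1_E)y,\qquad y(0,\tau)\ge\int my\,da,\qquad y(s)\ge w(s).$$

Outside $E$, each $w_k$ is either at least $\delta$ or at most $\delta'$. So (4.1) implies

$$\partial w\le Gw-\kappa(1-1_E)w+\delta'\mathbf 1 .$$

As in Lemma 3.2, the function $v=(w-y)^+$ satisfies $\partial v\le Gv+\delta'\mathbf 1$, $v(0,\tau)\le\int mv\,da$ and $v(s)=0$. Since $C_0\ge\max\{N,1/A\}$, Lemma 3.1 applies to $|v|+\delta'$ with the empty set. It yields $\|v(t)\|\le C\delta'e^{C_1\ell}$.

Finally,

$$\limsup_{\varepsilon\to0}\|y(t)\|\le e^{-\kappa\ell}\big(Re^{\kappa\ell/4}\big)^{1-\alpha}\big(C_\Lambda Re^{\Lambda\ell/2}\big)^{\alpha}\le C_\Lambda Re^{-\kappa\ell/4}.$$

Since $w\le y+v$, the lemma follows. ∎

### 4.2. Many bands

Choose levels $\delta_j$ and a nondecreasing sequence of time scales $\ell_j$ recursively, subject to

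$$\delta_1=\tfrac12,\qquad \ell_j\ge\frac{4}{\kappa(\delta_j)}\log\frac1{\delta_j},\qquad \delta_{j+1}=\delta_je^{-C_1\ell_j}.\tag{4.2}$$

Then $\delta_j\le2^{-j}$. For $w$ damped on $[s,s+T]$, let $Z_j$ be a measurable set containing every $t\in[s+\ell_j,s+T]$ at which

$$\|U_G(t,t-\ell_j)w(t-\ell_j)\|>Re^{\kappa(\delta_j)\ell_j/4}.$$

**Proposition 4.2.** *There are $C,c>0$, depending only on $N,A,C_0$, such that for every integer $d\ge1$,*

$$\frac1T\int_s^{s+T}\|w(t)\|\,dt\le CR\Big(e^{-cd}+\frac{\ell_{2d}}T+\sum_{j=d}^{2d}\frac{|Z_j|}T\Big).$$

*Proof.* Let $b_j(\tau)$ be the measure of the set of ages at which $\delta_{j+1}<w_k(a,\tau)<\delta_j$ for some $k$. The bands are disjoint, so $\sum_jb_j\le NA$.

Let $S$ be the set of $t\in[s+\ell_{2d},s+T]$ such that

$$\frac1{\ell_j}\int_{t-\ell_j}^tb_j\,d\tau>\beta\qquad\text{for every }j=d,\dots,2d .$$

If $t\ge s+\ell_{2d}$ lies outside $S\cup Z_d\cup\dots\cup Z_{2d}$, then Lemma 4.1 applies for some $j\ge d$. By (4.2) it gives $\|w(t)\|\le2C_2R\,2^{-d}$.

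It remains to bound $|S|$, which we do by the standard duality with the maximal function

$$S^*(\tau)=\sup_{\ell>0}\frac{|S\cap[\tau,\tau+\ell]|}{\ell}\le1 .$$

Riesz's rising sun lemma gives $|\{S^*>\lambda\}|\le|S|/\lambda$. If $|S|>0$, Fubini's theorem yields

$$\beta d\,|S|\le\sum_{j=d}^{2d}\int_s^{s+T}b_jS^*\,d\tau\le NA\int_0^1\min\Big\{T,\frac{|S|}\lambda\Big\}d\lambda=NA\,|S|\Big(1+\log\frac T{|S|}\Big).$$

Hence $|S|\le T\exp(1-\beta d/(NA))$. On $S$, on the sets $Z_j$ and on $[s,s+\ell_{2d}]$ we use $\|w\|\le R$. ∎

## 5. Irregularly varying environment

In this section $R\ge1$ is enlarged so that it bounds the solutions under consideration at all times.

### 5.1. Extinction

*Proof of Theorem A(1).* Let $\sigma^+\le1$. A solution $n$ is damped with $G=Q$ and $\kappa(\delta)=\min\{1,\mu_\infty\delta^\gamma\}$. By Lemma 3.4 we can choose each $\ell_j$ in (4.2) so large that

$$\|U(t,t-\ell_j)\|\le e^{\kappa(\delta_j)\ell_j/4}\qquad\text{for all }t\ge\ell_j .$$

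We may then take $Z_j=\emptyset$. In Proposition 4.2, let first $T\to\infty$ and then $d\to\infty$.

Conversely, assume extinction in the mean, and take $f=\mathbf 1$ at time $s$. For $\eta>0$ there is $C$ with $\omega(v)\le\eta+Cv$ on $[0,R]$. By (3.6), $\|U(s+T,s)\|\le Re^{2\eta T}$ for all large $T$, uniformly in $s$. Smaller $T$ are covered by (3.2). Lemma 3.4 gives $\sigma^+\le1$. ∎

### 5.2. Merging in the mean

*Proof of Theorem A(3).* By comparison, $\tilde n\le\lambda n$. Put $w=(\tilde n-n)^+$ and $G=Q-\operatorname{diag}V_k(\tilde n_k)$. Where $w_k>0$,

$$\partial w_k\le(Gw)_k-n_k\big(V_k(\tilde n_k)-V_k(n_k)\big),$$

and $n_k\ge\tilde n_k/\lambda\ge w_k/\lambda$. So $w$ is damped with $\kappa=\min\{1,\kappa_R/\lambda\}$.

The function $\tilde n$ solves (3.1) with this $G$, and $w\le\tilde n$. Therefore

$$U_G(t,\tau)w(\tau)\le\tilde n(\cdot,t)\le R\mathbf 1 .$$

Thus we may take $Z_j=\emptyset$ for any choice of scales, and Proposition 4.2 gives (2.1). ∎

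*Proof of Theorem B(1).* In the preceding proof we may use $\kappa(\delta)=c\delta^q$ and take equality in (4.2). Then

$$\ell_j\le C\delta_j^{-q-1},\qquad \log(1/\delta_{j+1})\le(1+C_1)\ell_j .$$

Hence $\ell_{j+1}\le2^{K\ell_j}$ for some $K\ge2$. The numbers $\ell_j'=2K\ell_j$ satisfy $\ell'_{j+1}\le2^{\ell'_j}$, so $\log^*\ell_j\le j+K'$ for some integer $K'$.

For large $T$, take $d=\lfloor(\log^*T-K'-2)/2\rfloor$. Then $\ell_{2d}\le\log_2T$, and Proposition 4.2 gives the stated bound. ∎

### 5.3. Permanency

**Lemma 5.1.** *Let $\tilde n\le Ln$ at some time $t_1$. Suppose that $n\ge\varepsilon\mathbf 1$, with $\varepsilon>0$, for all $t$ in a set $W$ of infinite measure. Then for each $L'>1$ we have $\tilde n\le L'n$ for large $t$.*

*Proof.* We may assume $L'<L$. Put $\kappa=\kappa_{LR}((L'-1)\varepsilon)$ and

$$y(t)=\max\{L',\,Le^{-\kappa|W\cap[t_1,t]|}\}.$$

For $t\in W$ we have $V_k(yn_k)-V_k(n_k)\ge\kappa$. So $yn$ is an upper solution by (3.5), and $\tilde n\le yn$. ∎

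*Proof of Theorem A(2).* Let $\sigma^->1$. Choose $x\in\mathcal P$, $\lambda>1$ and $t_0\ge A$ with $\mathscr Rx\ge\lambda^2x$ for $t\ge t_0$. By (3.3) and (S2) there is $\varepsilon_0>0$ such that

$$\mathcal K(\varepsilon x)\ge\lambda\varepsilon x\qquad(t\ge t_0,\ 0<\varepsilon\le\varepsilon_0).$$

In particular, $\Phi(a;\varepsilon x(t-a),t-a)$ is a lower solution. For small $\varepsilon$ it lies below given positive data at time $s\ge t_0$. Hence $\rho\ge\varepsilon x$.

Iterating $\rho=\mathcal K\rho$ gives $\rho\ge\min\{\lambda^i\varepsilon,\varepsilon_0\}x$ for $t\ge s+iA$. By (3.3), eventually $n\ge\varepsilon_1\mathbf 1$, with $\varepsilon_1$ independent of the solution. Lemma 5.1, applied in both directions, shows that two such solutions merge.

Conversely, a permanent solution satisfies $n\ge\varepsilon\mathbf 1$ eventually, for some $\varepsilon>0$. By (3.3),

$$\rho=\mathcal K\rho\le e^{-a_m\mu_\infty\varepsilon^\gamma}\mathscr R\rho$$

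for large $t$. Hence $\sigma^->1$. ∎

## 6. Constant, periodic and random environments

*Proof of Corollary C(1).* Extend the coefficients periodically to $t\in\mathbb R$. Let $F$ be the solution map from time $0$ to a multiple of the period that exceeds $3A$. It is monotone, takes values below $R_*\mathbf 1$, and is Lipschitz from $L^1$ to the supremum norm by Lemma 3.2.

Hence $F^i(R_*\mathbf 1)$ decreases uniformly to a fixed point $f_*$. By (3.4), the corresponding solution $\vartheta$ dominates every solution defined for all $t\in\mathbb R$. In particular it dominates its own translates by $\pm$ one period, so it has the period of the environment.

For $0<\varepsilon\le1$, the function $\varepsilon\vartheta$ is a lower solution. So $F^i(\varepsilon f_*)$ increases uniformly to a fixed point $f'$ with $\varepsilon f_*\le f'\le f_*$. The solutions starting from $f'$ and $f_*$ are periodic, and they merge in the mean by Theorem A(3). They therefore coincide at some time, and so $f'=f_*$.

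A solution with $n\ge\varepsilon\vartheta$ is squeezed between these two sequences. Together with (3.2), this gives $\|n(t)-\vartheta(t)\|\to0$.

If $\sigma^+\le1$, Theorem A(1) forces $\vartheta=0$. If $\vartheta=0$, all solutions tend to zero uniformly, so $\sigma^+\le1$. ∎

*Proof of Corollary C(2).* The function $\rho$ is continuous for $t>s$. Write $j\to k$ if $(m(a)Y(a))_{kj}>0$ on some open interval $I'$ of ages. By (3.3), if $j\to k$ and $\rho_j>0$ on an interval $I$, then $\rho_k>0$ on $I+I'$. Thus $J$ is closed under $\to$.

Replace $m_k$ by zero for $k\notin J$. This does not change $n$. The largest solution $\vartheta$ of the new problem is invariant under all time shifts, so $\vartheta=\Phi(\cdot\,;\theta)$ for a constant vector $\theta$. Since $J$ is closed, $\vartheta$ is the largest equilibrium of the original problem with no births outside $J$.

If $\theta_k>0$, then $\theta_j>0$ for some $j\to k$. Going backwards, we find that $k$ is reached from a cycle in $J$. For $j$ on this cycle, $\rho_j$ is positive on $I+iI''$ for all $i\ge0$, where $I$ and $I''$ are nondegenerate intervals. These sets cover a half-line. Hence $\rho_k>0$ on a half-line as well.

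By continuity, $\rho\ge\varepsilon\theta$ on some interval of length $A$, with $0<\varepsilon\le1$. At its right endpoint, $n\ge\Phi(\cdot\,;\varepsilon\theta)\ge\varepsilon\vartheta$. Now part 1 applies. ∎

*Proof of Corollary C(3).* The exponent $\lambda_*$ exists and is nonrandom by Kingman's subadditive ergodic theorem.

Let $\lambda_*\le0$, and take $G$ and $\kappa$ as in §5.1. Choose nonrandom $\ell_j$ in (4.2) so that

$$\mathbb P\big(\|U(\ell_j,0)\|>e^{\kappa(\delta_j)\ell_j/4}\big)\le2^{-j}.$$

Let $Z_j$ be the set of $t\in[\ell_j,T]$ with $\|U(t,t-\ell_j)\|>e^{\kappa(\delta_j)\ell_j/4}$. Birkhoff's theorem gives $\limsup_T|Z_j|/T\le2^{-j}$ almost surely. Proposition 4.2 now gives extinction in the mean.

If $\lambda_*>0$ and $f$ is positive, then (3.6) gives

$$\liminf_{T\to\infty}\frac1T\int_0^T\omega(\|n\|)\,dt\ge\lambda_* .$$

It remains to use $\omega(v)\le\lambda_*/2+Cv$ on the bounded range of $\|n\|$. ∎

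## 7. Uniformly accessible patches

**Lemma 7.1 (Harnack inequality).** *Assume (S3). Let $w\ge0$ solve (3.1) with $G=Q-\operatorname{diag}q_k$, where the $q_k\ge0$ are bounded. Then there are $t_1$ and $c>0$ such that $w(a,t)\ge c\|w(t)\|\mathbf 1$ for all $a$ and all $t\ge t_1$.*

*Proof.* Put $x=w(0,\cdot)$. By (3.3), $c\,\mathscr Rx\le x\le\mathscr Rx$ for large $t$. So (S3) gives $x_k\ge c\,1_{I_k}*|x|$, and by iteration

$$x_k\ge c_i\,\big(1_{I_k}*1_{I_1}^{*i}\big)*|x|$$

for large $t$. For $i\ge1$ the kernel is continuous and positive in the interior of $I_k+iI_1$. Fix $i$ so large that these $N$ interiors contain a common interval $[L-A,L+A]$.

Put $H(t)=\int_{t-L-A}^{t-L}|x|$. Then $x_k(t')\ge cH(t)$ for $t'\in[t-A,t]$. On the other hand, $|x(t')|\le C\int_{t'-A}^{t'}|x|$. Gronwall's inequality therefore gives $|x(t')|\le CH(t)$ for $t'\in[t-L,t]$.

Since $c\,x_k(t-a)\le w_k(a,t)\le C|x(t-a)|$, the lemma follows. ∎

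*Proof of Theorem D.* Lemma 7.1 applies to $n$ and to $\tilde n$. So they are comparable at a large time, and hence at all later times. If $\|n(t)\|\to0$, they merge trivially.

Otherwise $\|n(t_i)\|\ge\varepsilon>0$ along some sequence $t_i\to\infty$. By (3.2) and Lemma 7.1, both solutions are bounded below by a positive constant on all the intervals $[t_i-1,t_i]$ with $i$ large. Lemma 5.1 shows that they merge.

To prove (2.2), put $u=U(\cdot,0)\mathbf 1$. Since $n\le\|f\|u$, the function $u$ does not vanish in finite time. By Lemma 7.1, $c\,r\mathbf 1\le u\le r\mathbf 1$ for $t\ge t_1$, and we may assume that $n(t_1)$ and $u(t_1)$ are comparable.

For $b,y_1>0$ define

$$y(t)=\Big(y_1^{-\gamma}+\gamma b\int_{t_1}^tr^\gamma\,d\tau\Big)^{-1/\gamma}.$$

Then $yu$ satisfies the birth law and $\partial(yu)=(Q-b(yr)^\gamma)\,yu$. For $b=\mu_\infty c^\gamma$ it is an upper solution. Taking $y_1$ large gives $n\le yu$.

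For the lower bound, replace $V_k(v)$ by $V_k(\min\{v,R\})$, where $R\ge\sup_t\|n(t)\|$. This changes neither $n$ nor the validity of Lemma 3.2. The new functions are at most $bv^\gamma$ for some $b$, and with this $b$ the function $yu$ is a lower solution. Taking $y_1$ small gives $n\ge yu$.

Thus $n_k\asymp r(t)\big(1+\int_{t_1}^tr^\gamma\big)^{-1/\gamma}$, which is (2.2). ∎

## 8. Examples

In §8.1 and §8.2 we take $N=1$, $D=0$, $M=1+v$, $a_m=1$ and $A=5$. Then

$$\Phi(a;\xi)=\frac{\xi e^{-a}}{1+\xi(1-e^{-a})}.$$

For $1\le\lambda\le2$, a direct computation gives

$$\Phi(a;\lambda\xi)\ge\big(1+(\lambda-1)e^{-2\xi}\big)\Phi(a;\xi).\tag{8.1}$$

All cohorts, including the initial ones, will be born in the *seasons* $[2g-1,2g]$, $g\in\mathbb Z$. For one patch, (H6) of [1] asks only that $\inf_t\sup\{a:m(a,t)>0\}>0$. To ensure this, add to the fertility the term

$$\zeta(a)\max\{0,\sin\pi(t-a)\},$$

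where $\zeta$ is continuous, positive on $(1,5)$ and zero elsewhere. This term acts only on empty cohorts, so it does not change our solutions. The conditions (H1)–(H5) will hold with life span $B\equiv6$.

### 8.1. Slow merging

A *pedigree* is a rooted tree arranged in generations $0,1,\dots$. The finitely many vertices of each generation are ranked $1,2,\dots$, and each vertex $u$ has a size $x_u\in(0,1]$. We require that a child of a vertex of rank $i$ and size $x$ has size at most $2^{2-i}x$. A generation is *good* if its vertex of rank $1$ has size $1$.

**Lemma 8.1.** *There is an infinite pedigree with the following properties. The sizes along every line of descent sum to at most $14$. For large $K$, at least $\frac16\,4^{-\log^*K}K$ of the first $K$ generations are good.*

*Proof.* Put

$$L_0=3,\qquad\varepsilon_0=1,\qquad L_{j+1}=2^{L_j-1}L_j,\qquad\varepsilon_{j+1}=2^{-L_j}\varepsilon_j .$$

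Then $L_j\varepsilon_j=3\cdot2^{-j}$. We construct finite pedigrees $B_j$ with $L_j$ generations, at most $2L_j$ vertices, a root of size $\varepsilon_j$, and at least $4^{-j}L_j$ good generations. Let $B_0$ be a chain of three vertices of size $1$.

The pedigree $B_{j+1}$ consists of $2^{L_j-3}$ consecutive *cycles*, each with generations $0,\dots,4L_j-1$. A line of descent, the *spine*, runs through all of $B_{j+1}$ and is always ranked last. A cycle is built as follows.

- In generation $0$ the spine is alone and has size $\varepsilon_{j+1}$.
- A second child of this vertex starts a chain of rank $1$ in generations $1,\dots,L_j$. Its sizes are $\varepsilon_{j+1},2\varepsilon_{j+1},\dots,\varepsilon_j/2$.
- The last vertex of the chain is the parent of the root of a copy of $B_j$. This copy occupies generations $L_j+1,\dots,2L_j$ and keeps its ranking.
- If the spine has size $x$ in a generation with $\nu$ other vertices, its next size is $\min\{\varepsilon_{j+1},2^{1-\nu}x\}$.

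In generations $1,\dots,2L_j$ we have $\nu\ge1$ and $\sum\nu\le3L_j$. So the spine shrinks by a factor of at most $2^{L_j}$. In the remaining $2L_j-1$ steps $\nu=0$, so it regains the size $\varepsilon_{j+1}$ by the start of the next cycle.

A cycle has at most $7L_j$ vertices and at least $4^{-j}L_j$ good generations. This completes the induction.

Let $S_j$ be the largest sum of sizes along a line of descent in $B_j$. Then $S_{j+1}\le L_{j+1}\varepsilon_{j+1}+\varepsilon_j+S_j$, and hence $S_j\le8$.

Now concatenate $B_1,B_2,\dots$, making the root of $B_{j+1}$ a child of the last spine vertex of $B_j$. This is allowed because $\varepsilon_{j+1}\le\varepsilon_j$. The spines of these pedigrees contribute at most $\sum_jL_j\varepsilon_j\le6$ to any line of descent, so every sum is at most $14$.

Suppose that the first $K$ generations contain $B_1,\dots,B_j$ and exactly $i$ complete cycles of $B_{j+1}$. Then $L_j\le K\le6L_j(i+1)$, and at least $4^{-j}L_j(i+1)$ of these generations are good. Since $L_{j+1}\ge2^{L_j}$, we have $j\le\log^*K$. ∎

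*Proof of Theorem B(2).* To a vertex $u$ of generation $g$ and rank $i$ assign an interval $I_u\subset[2g-1,2g]$ of length $2^{-i}$. These intervals can be chosen with disjoint interiors. If $u'$ is the parent of $u$, the rule for sizes reads $x_u\le4|I_{u'}|x_{u'}$.

Choose continuous functions $0\le\psi_u\le1$ that are supported in $I_u$ and equal to $1$ on its middle half. Put $\rho=\sum_ux_u\psi_u$ and

$$m(a,t)=\sum_{u\ne\text{root}}\frac{x_u\,\psi_u(t)\,\psi_{u'}(t-a)}{J_u(t)},\qquad J_u(t)=\int\psi_{u'}(y)\,\Phi(t-y;\rho(y))\,dy\quad(t\in I_u).$$

Only ages in $[1,3]$ occur, and $J_u\ge\frac14e^{-3}|I_{u'}|x_{u'}$. So $m$ is continuous and $m\le16e^3$.

By construction, $n(a,t)=\Phi(a;\rho(t-a))$ is a solution for $t\ge0$. Let $\tilde n$ be the solution with data $\tilde f(a)=\Phi(a;2\rho(-a))$, and put $\tilde\rho=2\rho$ for $t\le0$. Then $f\le\tilde f\le2f$, and so $\rho\le\tilde\rho\le2\rho$.

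Let $\Sigma_u$ be the sum of the sizes of the proper ancestors of $u$. By (8.1) and induction on the generation,

$$\tilde\rho\ge(1+e^{-2\Sigma_u})\rho\qquad\text{on }I_u .$$

Thus in the season of each good generation, $\tilde\rho-\rho\ge e^{-28}$ on an interval of length $1/4$. Lemma 8.1 completes the proof. ∎

### 8.2. Two broods in a periodic environment

**Example 8.2.** Let $\psi\not\equiv0$ be continuous and supported in $[-1,0]$, with $0\le\psi\le1$. Take the $2$-periodic fertility

$$m(a,t)=K\sum_{g\in\mathbb Z}\psi(t-2g)\,\psi(t-a-2g+4),\qquad K=2e^5\Big/\int\psi^2,$$

and the data $f(a)=\Phi(a;\psi(-a))$.

Each season receives offspring only from the season two steps earlier. Since $\Phi(a;\xi)\ge e^{-5}\xi/2$ for $\xi\le1$, induction gives $\rho(t)\ge\psi(t-4g)$ on $[4g-1,4g]$. On the other hand, $\rho=0$ on $[4g+1,4g+2]$.

So the solution approaches no $2$-periodic function, although (H1)–(H6) hold and the initial population reproduces.

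### 8.3. A critical population that keeps returning

**Example 8.3.** Let $N=1$, $D=0$ and

$$h(t)=\sum_{j\ge1}\frac{4^j}{1+(t-4^j)^2},\qquad M(v,a,t)=2-\frac{h'(t)}{h(t)}+v .$$

Take a continuous $m(a)\ge0$, supported in $[1,5]$, with $\int m(a)e^{-2a}\,da=1$. Since $|h'|\le h$, the conditions (S1)–(S3) hold with $\gamma=1$.

The function $h(t)e^{-2a}$ solves the linearized problem. Hence $r\asymp h$ and

$$\|U(t,s)\|\le C\,h(t)/h(s)\le2C\big(1+(t-s)^2\big).$$

By Lemma 3.4, $\sigma^+\le1$, so the population dies out in the mean.

However, $h(4^j)\ge4^j$ and $\int_0^{4^j}h\le C4^j$. By (2.2), every solution with positive data satisfies $\liminf_{j\to\infty}\|n(4^j)\|>0$.
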